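\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\em Proof}. }
\title{Deformations of symplectic resolutions\\ without a K\"ahler hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\head{Introduction}

In this paper a {\em symplectic variety} is a connected normal complex space $X$ of even dimension $n$ with rational singularities, together with a closed non-degenerate holomorphic 2-form $\omega$ on its regular part. A {\em symplectic resolution} is a proper bimeromorphic morphism $\pi:Y\to X$ from a manifold on which $\omega$ extends to a non-degenerate form. By the Grauert--Riemenschneider vanishing theorem, every bimeromorphic morphism from a compact holomorphic symplectic manifold to a normal space is of this kind. We do not assume that $X$ or $Y$ is projective, K\"ahler, or bimeromorphic to a K\"ahler manifold.

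For projective $X$ and $Y$, Namikawa [Na 1, Theorem (2.2)] proved four statements about the Kuranishi spaces:
\begin{itemize}
\item[(a)] the natural map $\pi_*:\Def(Y)\to\Def(X)$ is a finite covering, that is, finite and surjective;
\item[(b)] every smoothing of $X$ is a deformation of $Y$;
\item[(c)] $\Def(Y)$ and $\Def(X)$ are smooth;
\item[(d)] $X$ has a smoothing.
\end{itemize}
The case of surfaces goes back to Burns and Wahl [B-W]. Namikawa [Na 2] later treated $\mathbf Q$-factorial terminalizations of projective symplectic varieties. Markman [Ma] showed, for projective irreducible $Y$, that $\pi_*$ is Galois and that its group is a product of Weyl groups. An affine version is in [Na 3]. For the K\"ahler theory, which is mainly about locally trivial deformations, see [B-L] and [B-G-L].

These proofs of (a) start from the smoothness of $\Def(Y)$, which comes from Hodge theory, and then count dimensions. We shall show that (a), (b) and the Galois property hold for {\em every} compact symplectic resolution, however singular the Kuranishi spaces are. We shall also show that (c) and (d) can fail.

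Outside a subset of codimension at least 4, the singular locus of $X$ is a disjoint union of connected manifolds $\Sigma$ of codimension 2, which we call {\em leaves}. Transversally to a leaf, $X$ has a rational double point. Let $G$ be its Weyl group and let $\Gamma$ be the group of diagram automorphisms given by the monodromy along $\Sigma$. Put $W_\Sigma:=G^\Gamma$ and $W:=\prod_\Sigma W_\Sigma$. A leaf is called {\em special} if it is of type $A_{2k}$ and $\Gamma\ne1$. Our main result is the following.

\st{Theorem (3.2)}. {\em Let $\pi:Y\to X$ be a symplectic resolution of a compact symplectic variety.}

(1) {\em The map $\pi_*:\Def(Y)\to\Def(X)$ is a finite covering. The group $W$ acts on $\Def(Y)$, and $\pi_*$ induces a closed embedding
$$\Def(Y)/W\longrightarrow\Def(X)$$
defined by a nilpotent ideal. If $X$ has no special leaf, this is an isomorphism of (possibly non-reduced) germs.}

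(2) {\em Every small deformation of $X$ has a crepant resolution which is a small deformation of $Y$. Every smoothing of $X$ is a deformation of $Y$.}

(3) {\em $\Def(Y)$ is smooth if and only if $\Def(X)$ is smooth of dimension $h^1(Y,\Theta_Y)$. In that case $\Def(X)=\Def(Y)/W$.}
\medskip

Theorem (3.1) gives the corresponding result for an arbitrary compact symplectic variety, with or without a symplectic resolution. Concerning (d) we prove:

\st{Theorem (3.3)}. {\em Assume in addition that the morphism $\pi$ is projective. Then $X$ has a smoothing if $\Def(Y)$ is smooth, or if $H^2(Y,\C)\to H^2(Y,\cO_Y)$ is surjective. The latter holds whenever $h^2(X,\cO_X)=1$.}
\medskip

For projective $Y$, these two theorems and Bogomolov's unobstructedness theorem give back (a)--(d) and Markman's description of the covering. They apply equally to the non-K\"ahler manifolds of Bogomolov and Guan, which are unobstructed by [K-V]. Some hypothesis is needed in (3.3), and the dimension condition in (3.2)(3) cannot be dropped:

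\st{Theorem (4.1)}. {\em For every even $n\ge6$ there is a compact symplectic variety $X$ of dimension $n$ with only transversal $A_1$ singularities such that $\Def(X)$ is smooth and every small deformation of $X$ is locally trivial. The blow-up $Y$ of the singular locus is a symplectic resolution, but $X$ has no smoothing, and $\Def(Y)$ is nowhere reduced.}
\medskip

Two points are left open. We do not know whether the nilpotent ideal in (3.2)(1) can be non-zero when there is a special leaf, and we do not know whether (d) can fail for $n=4$.

The proof of (3.2) runs as follows. In section 1 we remove the strata of codimension at least 4. In section 2 we fix a deformation of $X$ over an Artinian ring $A$ and study its simultaneous resolutions along a leaf, as Artin [Ar 2] and Burns--Wahl did for surfaces. An analysis along leaves was carried out for Poisson deformations in [Na 3], where the period of the symplectic form serves as a coordinate. For us the symplectic form need not deform, so there is no period. We show that the Weyl group nevertheless acts canonically, and that the resolutions are represented by a finite $A$-algebra $R$. The main point is the equality $R^W=A$. To prove it we construct a square-zero extension of $R$ to which $W$-invariant resolutions lift locally in exactly one way. The local lifts then glue, and no global obstruction has to be computed. Section 3 deduces the theorems, and section 4 contains the example.

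\head{1. Symplectic varieties in codimension two}

Let $X$ be a compact symplectic variety. We shall use the following theorem of Kebekus and Schnell [K-S, Corollary 1.8, Theorem 1.11]. A holomorphic form on the regular part of a space with rational singularities can be pulled back by any holomorphic map from a manifold, even one with image in the singular locus, and this is compatible with composition of maps.

The first lemma is due to Namikawa and Kaledin ([Na 1], [Ka]; see [B-L] for complex spaces). We recall the argument, which is local.

\st{Lemma (1.1)}. {\em There is a closed analytic subset $\Sigma_0\subset X$ of codimension at least 4 such that each singular point of $U:=X\setminus\Sigma_0$ has a neighborhood isomorphic to $(S\times\Delta^{n-2},\ \omega_S+\omega_{st})$. Here $S$ is a rational double point, $\omega_S$ is a symplectic form on $S$ fixed in advance, and $\omega_{st}$ is the standard form on a polydisc.}

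\pf By normality $\omega$ defines a Poisson bracket on $\cO_X$. Let $\Sigma_0$ be the locus where its rank is at most $n-4$. At a point of rank $2k$, Hamiltonian flows split off a symplectic factor $\Delta^{2k}$ (Weinstein's splitting). So points of rank $n$ are smooth. At a point of rank $n-2$ the other factor is a rational Gorenstein surface singularity, hence a quotient of $\C^2$. Its symplectic form is unique up to isomorphism by the equivariant Darboux theorem.

Let $T$ be an irreducible component of $\Sigma_0$ and let $\omega_T$ be the pull-back of $\omega$ to $T_{reg}$. A local Hamiltonian field $v_f$ is tangent to $T$. It lifts to the functorial resolution of $X$, where it is tangent to a component $T'$ of the inverse image of $T$ dominating $T$. Restricting the identity $\iota_{v_f}\omega=df$ to $T'$, we get $\iota_{v_f}\omega_T=df|_T$ at a general point of $T$. Hence the $v_f$ span the tangent space of $T$ there, and $\dim T\le n-4$. Q.E.D.
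\medskip

An isomorphism as in (1.1) is called a {\em Darboux chart}. The leaves are the connected components of $\mathrm{Sing}(U)$; there are finitely many. We write $\pi:V\to U$ for the minimal resolution, which is $\tilde S\times\Delta^{n-2}$ over a Darboux chart.

\st{Lemma (1.2)}. {\em Every holomorphic function on a connected finite unramified cover of a leaf $\Sigma$ is constant.}

\pf The normalization of the closure of $\Sigma$ is compact, and it contains $\Sigma$ with a complement of codimension at least 2. So functions on $\Sigma$ are constant. Apply this to the coefficients of the characteristic polynomial of a function on the cover. Q.E.D.
\medskip

The next lemma adapts [Na 1, Proposition (2.1)].

\st{Lemma (1.3)}. {\em Let $\pi:Y\to X$ be a symplectic resolution and put $Z:=\pi^{-1}(\Sigma_0)$. Then $Y\setminus Z=V$, and $H^i_Z(Y,\Theta_Y)=0$ for $i\le2$.}

\pf Hamiltonian flows lift to $Y$. So over a Darboux chart $Y$ is the product of $\Delta^{n-2}$ and a crepant resolution of $S$, and over a smooth point $\pi$ is an isomorphism. This gives $Y\setminus Z=V$. If $D$ is a $\pi$-exceptional prime divisor, then $\omega|_D$ has rank $n-2$ and is generically pulled back from $\pi(D)$. Hence $\dim\pi(D)=n-2$.

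We claim that $R^k\pi_*\Omega^{n-1}_Y=0$ for $k\ge2$. By [Hi] there is a modification $\nu:Y'\to Y$ such that $f=\pi\circ\nu$ is a projective resolution whose exceptional set $E$ is a simple normal crossing divisor. Write $E=E'+\sum D_j$, where $E'$ is the $\nu$-exceptional part. The map $\Omega^{n-1}_Y\to R\nu_*\Omega^{n-1}_{Y'}$ is split by the trace. It factors through $R\nu_*\Omega^{n-1}_{Y'}(\log E')(-E')$, since $\dim\nu(E')\le n-2$. It is therefore enough to show that $R^kf_*$ kills the middle term of
$$0\to\Omega^{n-1}_{Y'}(\log E)(-E)\to\Omega^{n-1}_{Y'}(\log E')(-E')\to\bigoplus\Omega^{n-1}_{D_j}\to0$$
for $k\ge 2$. For the left term we use Steenbrink's theorem [St] that $R^kf_*\Omega^p_{Y'}(\log E)(-E)=0$ for $p+k>n$.\footnote{For a projective morphism of complex spaces this follows from Saito's direct image theorem [Sa, Theorem 2.14]. The complex $Rf_*\Omega^p_{Y'}(\log E)(-E)[n-p]$ is a graded piece of the de Rham complex of the extension by zero of $\mathbf Q[n]$ from $X\setminus f(E)$, and this extension lies in perverse degrees $\le0$.} For the right term, $R^kf_*\Omega^{n-1}_{D_j}$ is torsion free on $f(D_j)$ by the theorem of Koll\'ar and Takegoshi [Ta], and the general fiber of $D_j\to f(D_j)$ is a curve. The claim follows.

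Embed $X$ locally in an open set $B\subset\C^N$. By the claim, $R\pi_*\Omega^{n-1}_Y$ is locally a bounded complex of free $\cO_B$-modules in degrees $\le1$. By relative duality [R-R-V], $R\pi_*\Omega^1_Y$ is locally a bounded complex of free $\cO_B$-modules in degrees $\ge n-1-N$. The local cohomology sheaves of $\cO_B$ along $\Sigma_0$ vanish in degrees less than the codimension of $\Sigma_0$ in $B$ [Sc], which is at least $N-n+4$. Hence those of $R\pi_*\Omega^1_Y$ vanish in degrees less than 3. Finally $\Theta_Y\cong\Omega^1_Y$. Q.E.D.

\st{Proposition (1.4)}. {\em Over Artinian rings, restriction identifies the deformations of $X$ with those of $U$. If $Y$ is a symplectic resolution, it identifies the deformations of $Y$ with those of $V$.}

\pf The first statement is standard (cf. [Ko-Mo, (12.5.6)]). Since $X$ is Cohen--Macaulay and $\mathrm{codim}\,\Sigma_0\ge3$, the inclusion $j:U\to X$ satisfies $j_*\cO_U=\cO_X$ and $R^1j_*\cO_U=0$, so $j_*$ is inverse to restriction. For the second, $H^i(Y,\Theta_Y)\to H^i(V,\Theta_V)$ is bijective for $i\le1$ and injective for $i=2$ by (1.3). Q.E.D.

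\head{2. Simultaneous resolutions along a leaf}

All base rings are local $\C$-algebras with residue field $\C$. They are Artinian unless otherwise stated.

\st{(2.1)} {\em Folding}. Let $G$ be a Weyl group of type $ADE$ and rank $r$, acting on $\fh$. Let $q=(q_1,\dots,q_r):\fh\to\fh/G=\C^r$ be given by basic homogeneous invariants. For a group $\Gamma$ of diagram automorphisms put $\fa:=\fh^\Gamma$ and $W:=G^\Gamma$. In this section $W$ always has this meaning.

We may assume that $\Gamma$ acts linearly on $\C^r$. The space $\fa$ contains regular points, and $dq$ is a $\Gamma$-isomorphism at such a point. So $(\fh/G)^\Gamma$ is a linear space of dimension $\dim\fa$. The map $\fa/W\to(\fh/G)^\Gamma$ is finite and is injective on regular orbits, so it is an isomorphism. Thus $W$ is a reflection group on $\fa$, the $q_j|_\fa$ generate $\C[\fa]^W$, and $\C[\fa]$ is free over $\C[\fa]^W$. The coinvariant algebra
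$$Q:=\C[\fa]/(q_1,\dots,q_r)$$
satisfies $Q^W=\C$. We say that $\Gamma$ is {\em special} if the type is $A_{2k}$ and $\Gamma\neq1$. In all other cases each $\Gamma$-orbit of simple roots consists of mutually orthogonal roots.

For $\Gamma=1$ the next lemma is due to Solomon [So].

\st{Lemma (2.2)}. {\em If $\Gamma$ is not special, then $dq_1,\dots,dq_r$, regarded as maps $\fa\to\fh^*$, form a basis of the $\C[\fa]^W$-module $(\fh^*\otimes\C[\fa])^W$. Hence they form a basis of the vector space $(\fh^*\otimes Q)^W$.}

\pf Let $\theta:\fa\to\fh^*$ be polynomial and $W$-equivariant. We can write uniquely $\theta=\sum c_jdq_j$. The $c_j$ are $W$-invariant rational functions on $\fa$, regular off the root hyperplanes. We have to exclude poles.

A wall of the dominant chamber of $\fa$ corresponds to a $\Gamma$-orbit $\{\alpha_1,\dots,\alpha_l\}$ of simple roots, and the reflection in it is $w=s_{\alpha_1}\cdots s_{\alpha_l}\in W$. So every root hyperplane of $\fa$ is $W$-conjugate to such a wall, and it is enough to consider an interior point of the wall. Its stabilizer in $G$ is generated by the commuting reflections $s_{\alpha_i}$. Complete the $\alpha_i$ to coordinates on $\fh$ by linear forms $y_j$ fixed by these reflections. Near our point the $dq_j$ generate the same module of 1-forms as the $\alpha_id\alpha_i$ and the $dy_j$. All the $\alpha_i$ have the same restriction $\alpha$ to $\fa$. The coefficient of $d\alpha_i$ in $\theta$ changes sign under $w$, so it is divisible by $\alpha$. Hence the $c_j$ are regular at the point. Q.E.D.

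\st{(2.3)} {\em Rational double points}. Let $\tilde S\to S$ be the minimal resolution of a rational double point. Put $\fh=H^2(\tilde S,\C)$, and let $G$ be generated by the reflections in the exceptional curves. We use the following classical facts ([Sl], [B-W], [Ya]).

(i) There are a semi-universal deformation $\cS\to\fh/G$ of $S$ and a simultaneous resolution $\tilde\cS\to\fh$ of $q^*\cS$.

(ii) The family $\cS$ carries a relative symplectic form; we take $\omega_S$ to be its restriction to $S$. It extends to a relative symplectic form on $\tilde\cS$, whose class on the fiber over $a\in\fh$ is $a$.

(iii) Contraction with $\omega_S$ and integration over the exceptional curves give an isomorphism $H^1(\tilde S,\Theta)\cong\fh$. With the appropriate sign it is inverse to the Kodaira--Spencer map of $\tilde\cS$. Every vector field on $S$ lifts to $\tilde S$.

Now fix a leaf $\Sigma$, and let $\cH:=R^2\pi_*\C|_\Sigma$. This is a local system with fiber $\fh$, whose monodromy acts by diagram automorphisms. By (iii) we have $\pi_*\Theta_V=\Theta_U$, and contraction with $\omega$ gives an isomorphism
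\begin{equation}
R^1\pi_*\Theta_V|_\Sigma\cong\cH\otimes\cO_\Sigma
\end{equation}
which does not depend on a Darboux chart.

Let $U_B$ be a deformation of $U$ over $B$. A {\em resolution} of $U_B$ is a deformation $V_B$ of $V$ with a $B$-morphism $V_B\to U_B$ extending $\pi$. Since $R^1\pi_*\cO_V=0$, every deformation $V_B$ blows down to a deformation $(U,\pi_*\cO_{V_B})$ of $U$ [Wa], and a resolution is the same as a $V_B$ with an isomorphism of its blow-down with $U_B$. A resolution has no automorphisms. So germs of resolutions at the points of $\Sigma$ form a sheaf of sets $\cR_B$ on $\Sigma$.

Take a Darboux chart at $x\in\Sigma$, and use it to identify $\Sigma$ with $\Delta^{n-2}$ and $\cH$ with $\fh$ near $x$. Lifting the coordinates of $\Delta^{n-2}$ makes $U_B$ a flat family of surfaces over $\Delta^{n-2}\times\Spec B$. By versality the Darboux chart extends to an isomorphism
$$U_B\cong s^*\cS,\qquad s\in(\cO_{\Sigma}\otimes\fm_B)^r,$$
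near $x$. We call this a {\em chart} of $U_B$. For the same reason, charts can be extended along surjections of base rings.

\st{Lemma (2.4)}. {\em In a chart, $u\mapsto u^*\tilde\cS$ is a bijection
$$\{u\in\fh\otimes\cO_\Sigma\otimes\fm_B\ ;\ q(u)=s\}\longrightarrow\cR_B .$$
Suppose that two resolutions agree modulo an ideal $J$ with $\fm_BJ=0$. Then the difference of their coordinates $u$, as a section of $\cH\otimes\cO_\Sigma\otimes J$, does not depend on the chart.}

\pf We argue by induction on the length of $B$. Let $\bar u$ define a resolution over $B/J$. The liftings to $B$ of the deformation $\bar u^*\tilde\cS$ form a torsor under $R^1\pi_*\Theta_V\otimes J$. By (2.3)(iii) they are the $u^*\tilde\cS$ with $u$ lifting $\bar u$, each occurring once, and the difference class of two of them corresponds under (1) to the difference of the $u$'s.

The blow-down of $u^*\tilde\cS$ is $q(u)^*\cS$. Since $T^1_U=T^1_S\otimes\cO_\Sigma$ and $\cS$ is semi-universal, it is isomorphic to $s^*\cS$ as a lifting of $U_{B/J}$ exactly when $q(u)=s$. Two such isomorphisms differ by a section of $\Theta_U\otimes J=\pi_*\Theta_V\otimes J$, so they define isomorphic resolutions. Q.E.D.
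\medskip

Thus each chart gives an action of $G$ on $\cR_B$, by $u\mapsto gu$. A change of chart need not respect the projection to $\Delta^{n-2}$, and it can transform $u$ non-linearly. Nevertheless:

\st{Lemma (2.5)}. {\em The action of the Weyl group of $\cH_x$ on the stalk $\cR_{B,x}$ does not depend on the chart.}

\pf Take two charts and a resolution, with coordinate $u$ in the first chart. Choose a surjection $\C[[y]]\to B$ from a power series ring, and lift $u$ to $u_0\in\fh\otimes\cO_{\Sigma,x}[[y]]$. Let $P:=\C[[y,z]]$, where $z$ stands for linear coordinates on $\fh$. We also write $z$ for the tautological element of $\fh\otimes P$. Map $P$ to $B$ by $z\mapsto0$. Put $\hat u:=u_0+z$, and consider the formal deformation $U_P:=q(\hat u)^*\cS$ with its resolution $V_P:=\hat u^*\tilde\cS$. By construction the first chart extends to $U_P$.

Let $B_1:=P/((y)+(z)^2)$. As $q$ has no linear terms, $U_P$ restricts to $U\times\Spec B_1$. The second Darboux chart gives a constant chart of this trivial deformation. Together with the second chart over $B$ it defines a chart over $B\times_\C B_1$. Since $P\to B\times_\C B_1$ is surjective, this extends to a compatible system of charts over the Artinian quotients of $P$.

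Let $g\in G$, and let $g\cdot_2V_P$ be the transform of $V_P$ with respect to this second chart. In the first chart its coordinate $u'$ satisfies $q(u')=q(\hat u)$. The ring $\cO_{\Sigma,x}[[y,z]]$ is a domain, so $u'=g'\hat u$ for some $g'\in G$. That is, $g\cdot_2V_P=g'\cdot_1V_P$. Over $B_1$ both charts are constant, and in either one the coordinate of a resolution is its Kodaira--Spencer class under (1). Hence $gz=g'z$, so $g=g'$. Now restrict to $B$. Q.E.D.
\medskip

Let $U_A$ be a deformation over $A$, and let $\Sigma'\to\Sigma$ be a connected finite unramified cover. Let $\Gamma$ be the monodromy group of $\cH$ on $\Sigma'$, and define $\fa$, $W$, $Q$ as in (2.1). For an $A$-algebra $B$ put $U_B=U_A\times_AB$ and
$$F(B):=H^0(\Sigma',\cR_B),$$
where $\cR_B$ is pulled back to $\Sigma'$ as a sheaf of sets. By (2.5) the group $W$ acts on the functor $F$.

\st{Lemma (2.6)}. {\em The functor $F$ is represented by a finite $A$-algebra $R$, and $R/\fm_AR=Q$ compatibly with the action of $W$. Modulo $\fm_A$, the coordinate of the universal resolution in any chart is the tautological element $z\in\fa\otimes Q$.}

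\pf Suppose first that $\fm_AB=0$. Then $U_B=U\times\Spec B$, and the charts coming from $A$ are constant. We claim that
$$F(B)=\{a\in\fa\otimes\fm_B\ ;\ q(a)=0\},$$
where $a$ stands for the resolution with constant coordinate $a$ in every such chart.

If a local resolution $V_B$ has a constant coordinate in one Darboux chart, then $\omega$ pulls back to a closed relative 2-form on $V_B$, by (2.3)(ii). Its class is a section of $\cH\otimes B$. Let $u$ be the coordinate in any other Darboux chart. Restricting the form to the surface over $t\in\Delta^{n-2}$, we see from (2.3)(ii) that $u(t)$ equals this class. So the coordinate is the same constant in every Darboux chart, and each $a$ as above defines an element of $F(B)$.

Conversely, take an element of $F(B)$ and an ideal $J\ne0$ with $\fm_BJ=0$. By induction the element is given modulo $J$ by a constant, which we lift to $a\in\fa\otimes\fm_B$. Its local coordinates $u$ are congruent to $a$ modulo $J$, so $q(a)=q(u)=0$. By (2.4) the differences $u-a$ form a global section of $\cH\otimes\cO_{\Sigma'}\otimes J$. By (1.2), applied to a cover trivializing $\cH$, this section lies in $\fa\otimes J$. This proves the claim.

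By (2.4), $F$ commutes with fiber products of rings. By the claim its tangent space is $\fa$. So Schlessinger's criterion shows that $F$ is pro-represented by a complete local $A$-algebra $R$. The claim says that $R/\fm_AR=Q$, and hence $R$ is finite over $A$. Q.E.D.

\st{Proposition (2.7)}. {\em The map $A\to R^W$ is surjective. If $\Gamma$ is not special, it is bijective.}

\pf We have $R^W/\fm_AR^W=Q^W=\C$, which gives surjectivity. Assume that $\Gamma$ is not special and that the kernel $I$ is not zero. The formation of $R$ commutes with base change. After dividing $A$ by an ideal of colength one in $I$, we may therefore assume that $\dim_\C I=1$. Then $\fm_AI=0$. Put
$$N:=\mathrm{Hom}_\C(Q,I).$$
This is a $Q$-module with an action of $W$, and evaluation at $1$ identifies $N^W$ with $I$.

\st{Claim 1}. {\em There is a $W$-equivariant extension of $A$-algebras $0\to N\to R'\to R\to0$ with $N^2=0$ such that $I\to R'$ is injective.}
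\smallskip

Lift $\fa^*\to Q$ to an equivariant linear map $\fa^*\to\fm_R$. The resulting homomorphism $\C[\fa]\to R$ sends $\C[\fa]^W$ to $R^W=A/I$. As $\C[\fa]^W$ is a polynomial ring, this map lifts to $A$. Put
$$P:=A\otimes_{\C[\fa]^W}\C[\fa].$$
Then $P^W=A$ and $P/\fm_AP=Q$. The equivariant map $P\to R$ is surjective, and its kernel $K$ satisfies $K\subset\fm_AP$ and $K^W=I$. Let $\rho:P\to A$ be the average over $W$, and define
$$\lambda:K\to N,\qquad\lambda(k)(p):=\rho(kp)\quad(p\in P).$$
This is well defined, because $\rho(K)\subset I$ and $\fm_AI=0$. The map $\lambda$ is $P$-linear, equivariant and injective on $I$. Give $P\oplus N$ the ring structure with $N^2=0$. Since $KN=0$, the elements $(k,-\lambda(k))$ form an ideal. The quotient by this ideal is the required $R'$.

\st{Claim 2}. {\em The universal element of $F(R)$ lifts to $F(R')$.}
\smallskip

The group $W$ acts on $\cR_R$ and $\cR_{R'}$ in two commuting ways, through (2.5) and through the base ring. Call a section {\em invariant} if it is fixed by the diagonal action. By (2.5) this notion does not depend on a chart. The universal element is invariant, by the definition of the action on $R$. It is enough to show that it has locally a unique invariant lift, for then these lifts glue.

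Take a chart of $U_A$. The universal element has an invariant coordinate $u\in\fh\otimes\cO_\Sigma\otimes\fm_R$ with $q(u)=s$. By averaging, lift $u$ to an invariant $u'\in\fh\otimes\cO_\Sigma\otimes\fm_{R'}$. Then $q(u')-s\in(N^W)^r\otimes\cO_\Sigma$. The other invariant lifts of $u$ are the $u'+v$ with $v\in(\fh\otimes N)^W\otimes\cO_\Sigma$. We have $N^2=0$ and $\fm_AN=0$, and $u\equiv z$ modulo $\fm_A$ by (2.6). Hence
$$q(u'+v)=q(u')+dq_z(v).$$
Now $(\fh\otimes N)^W=\mathrm{Hom}_\C((\fh^*\otimes Q)^W,I)$, and the map
$$dq_z:(\fh\otimes N)^W\longrightarrow(N^W)^r=I^r$$
is evaluation on $dq_1,\dots,dq_r$. It is bijective by (2.2). So there is exactly one $v$ with $q(u'+v)=s$. This proves Claim 2.
\smallskip

By Claim 2 there is an $A$-algebra homomorphism $R\to R'$. But $I$ maps to zero in $R$ and not in $R'$. This is a contradiction. Q.E.D.
\medskip

Now let $A$ be a complete Noetherian local ring carrying a formal deformation of $U$. Passing to the limit over the rings $A/\fm_A^k$, we obtain a finite $A$-algebra $R$ for which (2.6) and (2.7) still hold. For $\Sigma'=\Sigma$ we write $R_\Sigma$, $\fa_\Sigma$ and $W_\Sigma$. The next statement includes special leaves.

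\st{Proposition (2.8)}. {\em For every leaf, $\Spec R_\Sigma\to\Spec A$ is surjective. It has a section over a closed subscheme of $\Spec A$ defined by $\dim\fa_\Sigma$ elements of $\fm_A$.}

\pf Let $\Gamma$ be the monodromy group of $\Sigma$, and let $\tilde R$ be the algebra attached to the $\Gamma$-cover of $\Sigma$ on which $\cH$ is trivial. By (2.7), $\tilde R^G=A$. The deck transformations extend the action of $G$ to an action of $G\rtimes\Gamma$, and $\Spec R_\Sigma$ is the fixed subscheme of $\Gamma$. An equivariant lift of $\fh^*$ to $\fm_{\tilde R}$ gives an equivariant closed embedding
$$\Spec\tilde R\subset\Spec A\times\fh,$$
and $\Spec R_\Sigma$ is the intersection with $\Spec A\times\fa_\Sigma$. On $G$-invariants we get a map $\phi:\Spec A\to\fh/G$. Since $\Gamma$ acts trivially on $A$, it factors through $(\fh/G)^\Gamma=\fa_\Sigma/W_\Sigma$.

The fiber of $\Spec\tilde R$ over a geometric point $p$ of $\Spec A$ is non-empty, is $G$-stable, and lies in the $G$-orbit $q^{-1}(\phi(p))$. As a set it is therefore this whole orbit, which meets $\fa_\Sigma$. This proves surjectivity.

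Let $\Spec A_0:=\phi^{-1}(0)$; it is defined by $\dim\fa_\Sigma$ equations. We have $\tilde R\otimes_AA_0=(A_0\otimes\tilde Q)/K$, where $\tilde Q$ is the coinvariant algebra of $G$, and $K^G=0$ because $(\tilde R\otimes_AA_0)^G=A_0$. Evaluation at $0\in\fh$ and the average over $G$ define the same map $A_0\otimes\tilde Q\to A_0$, so this map kills $K$. Thus $\Spec A_0\times\{0\}$ lies in $\Spec\tilde R$, and hence in $\Spec R_\Sigma$. Q.E.D.

\head{3. Deformation theory}

From now on $W=\prod W_\Sigma$ and $\fa=\bigoplus\fa_\Sigma$, taken over all the leaves.

\st{Theorem (3.1)}. {\em Let $X$ be any compact symplectic variety, and let $A$ be the completed local ring of $\Def(X)$. The deformation functor of $V$ has a hull $R$, and blowing down makes $R$ a finite $A$-algebra with the following properties.}

(1) {\em $W$ acts on the $A$-algebra $R$, and $R/\fm_AR$ is the coinvariant algebra of $W$. The map $A\to R^W$ is surjective with nilpotent kernel. It is bijective if $X$ has no special leaf.}

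(2) {\em $R$ is regular if and only if $A$ is regular of dimension $h^1(V,\Theta_V)$.}

\pf By (1.4), $A$ carries a semi-universal formal deformation of $U$. Let $R$ be the tensor product over $A$ of the algebras $R_\Sigma$. Away from the leaves a resolution is an isomorphism, so $R$ represents the global resolutions of this deformation. Statement (1) follows from (2.6), (2.7) and (2.8).

Let us show that $R$ is a hull. Let $B'\to B$ be surjective, and let $V_{B'}$ be a deformation whose restriction to $B$ is induced by $R\to B$. By versality of $A$, the blow-down of $V_{B'}$ is induced by a lift $A\to B'$, compatibly with the given identification over $B$. Then $V_{B'}$ is a resolution of $U_{B'}$, so it defines a lift $R\to B'$. Thus $R$ is versal.

Let $T_R$ and $T_A$ be the Zariski tangent spaces. By (2.6) there is an exact sequence
\begin{equation}
0\to\fa\to T_R\to T_A .
\end{equation}
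Suppose that $v\in T_R$ induces the trivial deformation of $V$. Its blow-down is trivial, so $v\in\fa$. By (2.4), $v$ is then the image of its own Kodaira--Spencer class in $H^0(U,R^1\pi_*\Theta_V)$, so $v=0$. Hence $T_R=H^1(V,\Theta_V)$ and $R$ is a hull.

By (2.8) the image of $T_R\to T_A$ has codimension at most $\dim\fa$. With the exact sequence (2) this gives
$$\dim R=\dim A\le\dim T_A\le\dim T_R=h^1(V,\Theta_V),$$
which proves statement (2). Q.E.D.

\st{Remark}. If $X$ is projective, a $\mathbf Q$-factorial terminalization has a smooth Kuranishi space with tangent space $H^1(V,\Theta_V)$, by [Na 1, Theorem (2.5)] and [Na 2, Proposition 2]. Its completed local ring is then $R$. So (3.1) also recovers the finite Galois covering known in that case.

\st{Theorem (3.2)}. {\em Let $\pi:Y\to X$ be a symplectic resolution of a compact symplectic variety.}

(1) {\em The map $\pi_*$ is a finite covering. The group $W$ acts on $\Def(Y)$, and $\pi_*$ induces a closed embedding $\Def(Y)/W\to\Def(X)$ defined by a nilpotent ideal. If $X$ has no special leaf, this is an isomorphism.}

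(2) {\em Every small deformation of $X$ has a crepant resolution which is a small deformation of $Y$. Every smoothing of $X$ is a deformation of $Y$.}

(3) {\em $\Def(Y)$ is smooth if and only if $\Def(X)$ is smooth of dimension $h^1(Y,\Theta_Y)$. In that case $\Def(X)=\Def(Y)/W$.}

\pf By [Ko-Mo, 11.4], $\pi$ extends to a morphism of the Kuranishi families lying over a map $\pi_*:\Def(Y)\to\Def(X)$. Let $A_{an}\to R_{an}$ be the corresponding map of analytic local rings. The morphism of families is a resolution in the sense of section 2, so it defines an $A$-algebra homomorphism $R\to\hat R_{an}$. By (1.4) and (3.1) this is a morphism between two hulls of the same functor, hence an isomorphism. Therefore $R_{an}$ is finite over $A_{an}$, and $A_{an}\to R_{an}$ has nilpotent kernel. The kernel is zero if there is no special leaf. In particular $\pi_*$ is finite and surjective.

An action of $W$ on the finite $A_{an}$-algebra $R_{an}$ amounts to a solution of finitely many polynomial equations over $A_{an}$. By Artin approximation [Ar 1] there is such an action which agrees with the formal one modulo $\fm_A$. The invariants of $R_{an}/\fm_{A_{an}}R_{an}$ are the constants, so $A_{an}\to R_{an}^W$ is surjective by Nakayama's lemma. This proves (1), and (3) follows from (3.1)(2).

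Let $t\in\Def(X)$ be close to the origin, and choose $t'\in\Def(Y)$ over it. We get a morphism $\pi_{t'}:Y_{t'}\to X_t$. The equality $R\pi_*\cO_Y=\cO_X$ persists in the family and on the nearby fibers, so $X_t$ is normal and $\pi_{t'}$ is bimeromorphic. Since $R^i\pi_*\Omega^n_Y=0$ for $i>0$, the form $\omega^{n/2}$ extends, near each fiber of $\pi$, to a nowhere vanishing relative $n$-form. Hence $\pi_{t'}$ is crepant. If $X_t$ is smooth, the Jacobian of $\pi_{t'}$ vanishes nowhere, and $\pi_{t'}$ is an isomorphism. Q.E.D.

\st{Theorem (3.3)}. {\em Assume in addition that $\pi$ is projective. Then $X$ has a smoothing if $\Def(Y)$ is smooth, or if $H^2(Y,\C)\to H^2(Y,\cO_Y)$ is surjective. The latter holds whenever $h^2(X,\cO_X)=1$.}

\pf As in [Fu] and [Na 1], we look for a deformation in which no contracted curve survives. Since $\omega$ may not deform beyond the first order, we replace the Hodge-theoretic argument by an estimate.

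Take a $\pi$-ample line bundle, and glue Fubini--Study metrics on it by a partition of unity on $X$. Its curvature is a closed real $(1,1)$-form $\eta$ which is positive on the non-zero tangent vectors killed by $d\pi$. Define a $\bar\partial$-closed form $\xi\in A^{0,1}(\Theta_Y)$ by $\iota_{\xi(v)}\omega+\iota_v\eta=0$ for $v\in T^{0,1}$.

\st{Claim 1}. {\em If $[\xi]$ is tangent to a deformation $\{Y_t\}$ over a disc, then the induced deformation $\{X_t\}$ is a smoothing.}
\smallskip

First, $\omega$ is exact near each fiber of $\pi$. Indeed, after a modification of $Y$ the fiber becomes a simple normal crossing divisor $E$. The form $\omega$ vanishes on each component of $E$, being pulled back from a point. The complex of forms on $E$ modulo torsion resolves $\C$, so the class of $\omega$ is zero on $E$, and hence on a neighborhood. Finally, a modification of manifolds is injective on cohomology.

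Trivialize the family differentiably so that the complex structure $J_t$ of $Y_t$ has Beltrami form $t\xi+O(|t|^2)$. Fix a Riemannian metric on $Y$. By the definition of $\xi$,
$$|(\omega+t\eta)(w,J_tw)|\le c_1|t|^2|w|^2$$
for all real tangent vectors $w$. By compactness there is $c_2>0$ such that $\eta(w,J_tw)\ge c_2|w|^2$ whenever $t$ is small and $w$ is killed by $d\pi_t$. Also, for small $t$, every fiber of $\pi_t$ lies in an open set on which $\omega$ is exact. So a compact curve $C$ in a fiber of $\pi_t$ satisfies
$$c_2|t|\,\mathrm{area}(C)\le\Bigl|\int_C(\omega+t\eta)\Bigr|\le c_1|t|^2\,\mathrm{area}(C),$$
after adjusting the constants. For small $t\ne0$ there is no such curve. The fibers of a bimeromorphic morphism are Moishezon [Hi], so $\pi_t$ is finite. As $X_t$ is normal, $\pi_t$ is an isomorphism. This proves Claim 1, and with it the theorem when $\Def(Y)$ is smooth.

\st{Claim 2}. {\em If $H^2(Y,\C)\to H^2(Y,\cO_Y)$ is surjective, then $[\xi]$ is tangent to a deformation over a disc.}
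\smallskip

This is a variant of the unobstructedness theorem of [K-V]. Put $m=n/2$. Let $\Omega=\omega+t\eta+O(t^2)$ be a formal series of closed 2-forms. There is a unique series $\varphi=t\xi+O(t^2)$ in $A^{0,1}(\Theta_Y)$ whose graph is $\Omega$-orthogonal to $T^{1,0}$. Define a $(0,2)$-form by $\gamma(v,v'):=\Omega(v+\varphi v,v'+\varphi v')$. The graph is the kernel of $\Omega-\gamma$, so $(\Omega-\gamma)^{m+1}=0$.

Write $\gamma=t^k\gamma_k+O(t^{k+1})$, where $k\ge2$. The coefficient of $t^k$ in the closed form $\Omega^{m+1}$ is $(m+1)\omega^m\wedge\gamma_k$, so $\bar\partial\gamma_k=0$. By hypothesis $\gamma_k$ is the $(0,2)$-part of a closed 2-form $\beta$. Replacing $\Omega$ by $\Omega-t^k\beta$ raises the order of $\gamma$. Starting from $\omega+t\eta$, we obtain in the limit a series with $\gamma=0$. The kernel of a closed form is involutive, so $\varphi$ is then a formal deformation of $Y$ with tangent vector $[\xi]$. By [Ar 1] there is a convergent arc in $\Def(Y)$ with the same tangent vector. This proves Claim 2.
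\smallskip

For the last assertion, $H^2(Y,\cO_Y)=H^2(X,\cO_X)$, and the closed form $\bar\omega$ has non-zero class in this space because $\int_Y\omega^m\wedge\bar\omega^m\ne0$. Q.E.D.

\head{4. A symplectic resolution with no smoothing}

For surfaces of general type, nodes which cannot be smoothed are a known source of non-reduced Kuranishi spaces ([B-W], [Ca]). We shall produce the same phenomenon on a symplectic variety.

\st{Theorem (4.1)}. {\em For every even $n\ge6$ there is a compact symplectic variety $X$ of dimension $n$ with only transversal $A_1$ singularities such that $\Def(X)$ is smooth and every small deformation of $X$ is locally trivial. The blow-up $Y$ of the singular locus is a symplectic resolution, but $X$ has no smoothing, and $\Def(Y)$ is nowhere reduced.}

\pf We first treat $n=6$.

\smallskip
{\bf (i)} {\em Construction}. Let $\Lambda$ be the group of transformations of $\C^6$ given by
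$$x_j\mapsto x_j+\lambda_j,\qquad y_j\mapsto y_j+\bar\lambda_jb+\mu_j\qquad(j=1,2),$$
$$b\mapsto b+4\lambda_0,\qquad c\mapsto c+\bar\lambda_1x_1+\bar\lambda_2x_2+\mu_0,$$
with all $\lambda_j,\mu_j\in\Z[i]$. Allowing complex parameters gives a nilpotent real Lie group which acts simply transitively and contains $\Lambda$ as a lattice. So $M:=\C^6/\Lambda$ is a compact complex nilmanifold. It carries the symplectic form
$$\omega=dx_1\wedge dy_1+dx_2\wedge dy_2+db\wedge dc.$$
Let $\tau$ interchange $(x_1,y_1)$ and $(x_2,y_2)$, and let
$$g(x_j,y_j,b,c):=(ix_j,-iy_j,b+1,c).$$
Both maps normalize $\Lambda$ and preserve $\omega$. They generate a group $H\cong\Z/2\times\Z/4$ acting on $M$. The elements other than $1$ and $\tau$ move $b\in\C/4\Z[i]$, so they have no fixed points.

A fixed point of $\tau$ has a representative with $x_1=x_2$, and then also one with $y_1=y_2$. So the fixed locus $F$ is the image of $\{x_1=x_2,\ y_1=y_2\}$, and it is connected. Put $X:=M/H$. It has a single leaf, of type $A_1$, and $W=\Z/2$. If $\tilde M$ is the blow-up of $M$ along $F$, then $Y=\tilde M/H$ is a symplectic resolution of $X$. Let $D\subset Y$ be the exceptional divisor.

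\smallskip
{\bf (ii)} {\em Cohomology}. We omit the sign $\wedge$. A basis of the left-invariant $(1,0)$-forms is
$$\alpha_\pm=\frac{dx_1\pm dx_2}{\sqrt2},\qquad\theta_\pm=\frac{(dy_1-\bar x_1db)\pm(dy_2-\bar x_2db)}{\sqrt2},$$
$$\beta=db,\qquad\kappa=dc-\bar x_1dx_1-\bar x_2dx_2 .$$
We have $\omega=\alpha_+\theta_++\alpha_-\theta_-+\beta\kappa$ and
$$d\alpha_\pm=d\beta=0,\qquad d\theta_\pm=\beta\bar\alpha_\pm,\qquad d\kappa=\alpha_+\bar\alpha_++\alpha_-\bar\alpha_-.$$
All these differentials have type $(1,1)$; in other words, the complex structure is abelian. Hence left-invariant forms compute the Dolbeault cohomology of $M$ [C-F], and every left-invariant $(0,k)$-form is $\bar\partial$-closed.

The map $\tau$ acts on $\alpha_\pm$ and $\theta_\pm$ by $\pm1$. The map $g$ acts on $\alpha_\pm$ by $i$ and on $\theta_\pm$ by $-i$. Both fix $\beta$ and $\kappa$. So the left-invariant $(1,1)$-forms fixed by $H$ are spanned by the four $\bar\partial$-closed forms $\alpha_\pm\bar\alpha_\pm$, $\beta\bar\beta$, $\beta\bar\kappa$ and by the four forms $\theta_\pm\bar\theta_\pm$, $\kappa\bar\beta$, $\kappa\bar\kappa$. The images of the last four under $\bar\partial$ are the linearly independent forms
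$$\beta\bar\alpha_\pm\bar\theta_\pm,\qquad(\alpha_+\bar\alpha_++\alpha_-\bar\alpha_-)\bar\beta,\qquad(\alpha_+\bar\alpha_++\alpha_-\bar\alpha_-)\bar\kappa .$$
This has two consequences. First, since $\bar\partial\kappa=d\kappa$, the space $H^1(X,\Theta_X)\cong H^{1,1}(M)^H$ has the basis $\alpha_+\bar\alpha_+$, $\beta\bar\beta$, $\beta\bar\kappa$. Second,
\begin{equation}
\partial(\bar\alpha_-\bar\theta_-)=-\alpha_-\bar\alpha_-\bar\beta\quad\mbox{is not $\bar\partial$-exact on $M$.}
\end{equation}

\smallskip
{\bf (iii)} {\em Locally trivial deformations}. For small $t\in\C^3$, take as $(1,0)$-forms
$$\alpha_\pm,\quad\beta,\quad\theta_++t_1\bar\alpha_+,\quad\theta_-,\quad\kappa_t:=\kappa+t_2\bar\beta+t_3\bar\kappa .$$
Since $d\kappa_t=(1-t_3)d\kappa$, they define an $H$-invariant complex structure $M_t$, with the invariant symplectic form
$$\alpha_+(\theta_++t_1\bar\alpha_+)+\alpha_-\theta_-+(1-t_3)^{-1}\beta\kappa_t .$$
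The quotients $X_t=M_t/H$ form a locally trivial deformation of $X$. By (ii) its Kodaira--Spencer map is an isomorphism onto $H^1(X,\Theta_X)$. So it embeds $(\C^3,0)$ in $\Def(X)$.

\smallskip
{\bf (iv)} {\em An obstructed class}. Let $\eta$ be a Chern form of $\cO_Y(D)$, and let $\xi\in A^{0,1}(\Theta_Y)$ correspond to $\eta$ under $\omega$. We show that the bracket $[\xi,\xi]$ is non-zero in $H^2(Y,\Theta_Y)$.

Put $\gamma:=\iota_\xi\iota_\xi\omega$; it is a $\bar\partial$-closed $(0,2)$-form. As $\omega$ and $\eta$ are closed, Cartan's formula gives $\iota_{[\xi,\xi]}\omega=\pm\partial\gamma$. Applying $\iota_\xi$ to $\omega^3\eta=0$ shows that $\omega^3\gamma$ is a non-zero constant multiple of $\omega^2\eta^2$.

On $\tilde M$ the form $\gamma$ is $\bar\partial$-cohomologous to the pull-back of a left-invariant $(0,2)$-form $\gamma'$ on $M$, and $\eta$ represents twice the exceptional divisor. Hence, for every left-invariant $(0,4)$-form $\psi$,
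$$\int_M\omega^3\gamma'\psi=c_0\int_{\tilde M}\omega^2\eta^2\psi=-4c_0\int_F\omega^2\psi$$
with a constant $c_0\ne0$. The forms $\alpha_-$ and $\theta_-$ vanish on $F$. So among the monomials $\psi$ the last integral is non-zero exactly for $\psi=\bar\alpha_+\bar\theta_+\bar\beta\bar\kappa$. Thus $\gamma'$ is a non-zero multiple of $\bar\alpha_-\bar\theta_-$. If $\partial\gamma$ were $\bar\partial$-exact on $Y$, then $\partial\gamma'$ would be $\bar\partial$-exact on $\tilde M$. Since $H^{1,2}(M)\to H^{1,2}(\tilde M)$ is injective, this contradicts (3).

\smallskip
{\bf (v)} {\em The Kuranishi spaces}. The class $[\xi]$ generates the line $H^0(X,R^1\pi_*\Theta_Y)$, so $h^1(Y,\Theta_Y)=4$. It vanishes on $Y\setminus D=X_{reg}$. As $X$ is normal, it therefore blows down to the trivial deformation, and it spans the line $\fa$ of the sequence (2). The group $W$ acts by $-1$ on this line and trivially on the quotient.

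Embed $\Def(Y)$ equivariantly in its tangent space, with invariant coordinates $v_1,v_2,v_3$ and an anti-invariant coordinate $u$. By (iv) its ideal contains a function in which $u^2$ has non-zero coefficient. By averaging we may take this function in $\C\{v_1,v_2,v_3,u^2\}$. Hence $\Def(Y)/W$ has embedding dimension at most 3. By (3.2) this quotient is $\Def(X)$. So the family in (iii) is the Kuranishi family of $X$. In particular $\Def(X)$ is smooth and $X$ has no smoothing.

Suppose that a small representative of $\Def(Y)$ had a smooth point $t'$, lying over $t$. By (3.2)(2) and (1.3), $Y_{t'}$ is the blow-up of the singular locus of the symplectic variety $X_t$. By openness of versality $Y_{t'}$ is unobstructed, so $X_t$ has a smoothing by (3.3). This is impossible, because the family in (iii) is also versal at $t$. So $\Def(Y)$ has no smooth point, and it is nowhere reduced.

\smallskip
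{\bf (vi)} For $n>6$, multiply $X$ and $Y$ by a product $T$ of $(n-6)/2$ K3 surfaces. Since $H^0(T,\Theta_T)=H^1(T,\cO_T)=0$, this adds $h^1(T,\Theta_T)$ to $h^1(Y,\Theta_Y)$. It adds the same number of parameters to the family in (iii), and $[\xi,\xi]$ remains non-zero. The argument of (v) applies without change. Q.E.D.

\head{References}
{\small
\begin{description}
\item[{[Ar 1]}] M. Artin, On the solutions of analytic equations, Invent. Math. 5 (1968).
\item[{[Ar 2]}] M. Artin, Algebraic construction of Brieskorn's resolutions, J. Algebra 29 (1974).
\item[{[B-G-L]}] B. Bakker, H. Guenancia, C. Lehn, Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties, Invent. Math. 228 (2022).
\item[{[B-L]}] B. Bakker, C. Lehn, The global moduli theory of symplectic varieties, J. reine angew. Math. 790 (2022).
\item[{[B-W]}] D. Burns, J. Wahl, Local contributions to global deformations of surfaces, Invent. Math. 26 (1974).
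\item[{[Ca]}] F. Catanese, Everywhere non reduced moduli spaces, Invent. Math. 98 (1989).
\item[{[C-F]}] S. Console, A. Fino, Dolbeault cohomology of compact nilmanifolds, Transform. Groups 6 (2001).
\item[{[Fu]}] A. Fujiki, On primitively symplectic compact K\"ahler V-manifolds of dimension four, Progr. Math. 39 (1983).
\item[{[Hi]}] H. Hironaka, Flattening theorem in complex-analytic geometry, Amer. J. Math. 97 (1975).
\item[{[Ka]}] D. Kaledin, Symplectic singularities from the Poisson point of view, J. reine angew. Math. 600 (2006).
\item[{[K-S]}] S. Kebekus, C. Schnell, Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities, J. Amer. Math. Soc. 34 (2021); arXiv:1811.03644.
\item[{[Ko-Mo]}] J. Koll\'ar, S. Mori, Classification of three-dimensional flips, J. Amer. Math. Soc. 5 (1992).
\item[{[K-V]}] N. Kurnosov, M. Verbitsky, Deformations and BBF form on non-K\"ahler holomorphically symplectic manifolds, arXiv:1908.05258.
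\item[{[Ma]}] E. Markman, Modular Galois covers associated to symplectic resolutions of singularities, J. reine angew. Math. 644 (2010).
\item[{[Na 1]}] Y. Namikawa, Deformation theory of singular symplectic $n$-folds, Math. Ann. 319 (2001); arXiv:math/0010113.
\item[{[Na 2]}] Y. Namikawa, On deformations of $\mathbf Q$-factorial symplectic varieties, J. reine angew. Math. 599 (2006).
\item[{[Na 3]}] Y. Namikawa, Poisson deformations of affine symplectic varieties II, Kyoto J. Math. 50 (2010).
\item[{[R-R-V]}] J.-P. Ramis, G. Ruget, J.-L. Verdier, Dualit\'e relative en g\'eom\'etrie analytique complexe, Invent. Math. 13 (1971).
\item[{[Sa]}] M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).
\item[{[Sc]}] G. Scheja, Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen, Math. Ann. 144 (1961).
\item[{[Sl]}] P. Slodowy, Simple singularities and simple algebraic groups, Lecture Notes in Math. 815 (1980).
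\item[{[So]}] L. Solomon, Invariants of finite reflection groups, Nagoya Math. J. 22 (1963).
\item[{[St]}] J. Steenbrink, Vanishing theorems on singular spaces, Ast\'erisque 130 (1985).
\item[{[Ta]}] K. Takegoshi, Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms, Math. Ann. 303 (1995).
\item[{[Wa]}] J. Wahl, Equisingular deformations of normal surface singularities I, Ann. of Math. 104 (1976).
\item[{[Ya]}] H. Yamada, Lie group theoretic construction of period mapping, Math. Z. 220 (1995).
\end{description}}

\end{document}
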